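\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{microtype}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RGMIS}{\mathrm{RGMIS}}
\newcommand{\Orc}{\mathcal{O}_B}

\title{A Short Proof for Sublinear Maximal Independent Set Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the size of the random-order greedy maximal independent set can be estimated within a factor of $1+\epsilon$ in expected time $\tilde O(n^{4/3}/\epsilon^2)$ using adjacency-matrix queries. This result is due to Kiss and Kooroshnezhad \cite{KK26} and, independently, Mahabadi and Tarnawski \cite{MT26}. Our running time analysis consists of one induction and one harmonic sum, and it assumes no earlier bound on membership oracles. The bound it gives is $O((n\log n/\epsilon)^{4/3})$.
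\end{abstract}

\section{Introduction}

A set of pairwise non-adjacent vertices is a \emph{maximal independent set} (MIS) if it has a neighbor of every other vertex. The simplest way to find one is greedy: scan the vertices in random order, and keep those with no neighbor kept so far. We are interested in estimating the size of this set when the graph is available only through queries of the form ``is $(u,v)$ an edge?'', and there is no time to ask about all pairs.

Nguyen and Onak \cite{NO08} observed that membership of a vertex in the greedy MIS can be decided by recursing on its earlier neighbors. Yoshida, Yamamoto and Ito \cite{YYI09} proved that if these neighbors are visited in order, then a random vertex causes at most $m/n$ recursive calls in expectation, on a graph with $n$ vertices and $m$ edges. Under adjacency-matrix access the oracle must also pay for non-edges. Mahabadi, Roghani, Tarnawski and Vakilian \cite{MRTV26} bounded its expected cost in this model by $O(n)$, using a coupling with a larger graph and a ballot argument, and obtained a size estimator running in $\tilde O(n^{3/2}/\epsilon^2)$ time.

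The exponent was recently lowered to $4/3$ in \cite{KK26} and \cite{MT26}. Both papers run greedy on a prefix of the order and then simulate the oracle on the graph that remains. That graph is too expensive to write down, so the simulation also spends time on vertices outside it. Much of the work in both papers goes into transferring the bounds of \cite{YYI09,MRTV26} to this setting. We show that it is easier to analyze the simulation from scratch.

\begin{theorem}\label{thm:main}
Fix a constant $\gamma\ge 1$. There is an algorithm that, given $\epsilon\in(0,1]$ and adjacency-matrix access to an $n$-vertex graph $G$, draws a uniformly random vertex order and, with probability at least $1-2n^{-\gamma}$, returns a $(1+\epsilon)$-approximation to the size of the greedy MIS of $G$ in that order. Its expected running time is
\[
O\big((n\log n/\epsilon)^{4/3}\big)\subseteq\tilde O(n^{4/3}/\epsilon^2).
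\]
\end{theorem}

The only outside result in our proof is the Chernoff bound. The better dependence on $\epsilon$ comes merely from letting the length of the prefix depend on $\epsilon$.

\paragraph{Applications.}
The reductions from metric Steiner forest \cite{MRTV26} and from bi-criteria metric $k$-center \cite{KK26} treat the estimator as a black box, so they can be used with Theorem~\ref{thm:main}. For Steiner forest, \cite{MT26} give a faster algorithm that does not go through MIS.

\paragraph{Closest Work.}
Our contribution is the analysis. The algorithm is essentially that of \cite{MT26}, from which we take the prefix of fixed length and the idea of testing vertices against the prefix solution in random order. We shuffle only once, and we choose the number of samples as in \cite{KK26}.

On top of the two oracle bounds of \cite{YYI09,MRTV26}, each of these papers needs several further steps. Both convert the positions scanned in the remaining graph into positions scanned in the whole graph. In \cite{KK26} one also analyzes the longest run of rejected vertices, and applies the degree bound of \cite{BDHSS19} at logarithmically many scales. In \cite{MT26} one proves a high-probability relative-degree lemma, and builds an auxiliary graph with guard vertices to count visits to discarded vertices. We replace all of this, including the two oracle bounds, by Claims~\ref{cl:pair} and~\ref{cl:ratio}.

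Both claims have precursors. For edges and with no prefix, Claim~\ref{cl:pair} is the theorem of \cite{YYI09} in the form given by Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM26}. Our case split on the next vertex is the one in their supermartingale argument over query paths, which builds on \cite{DMM24}. What we add is to state the bound for all pairs and after every prefix. It then serves as its own induction hypothesis, and it covers non-edges and discarded vertices at no extra cost. Claim~\ref{cl:ratio} is a version in expectation of the relative-degree lemma of \cite{MT26}, which in turn extends the usual degree reduction property of random greedy \cite{BFS12,BDHSS19}.

\subsection{Technical Overview}

Running greedy on the first $L$ vertices takes $O(L^2)$ time and produces a part $B$ of the MIS. Let $U$ be the set of vertices that are neither in $B$ nor adjacent to it. As the MIS has at least $|B|$ vertices, about $n/|B|$ samples suffice for constant $\epsilon$. So if $T$ is the total cost of running the oracle once from every vertex, sampling costs about $T/|B|$.

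The oracle first searches $B$ for a neighbor of its argument, and then scans the rest of the order recursively. We show that in all $n$ runs together, these scans query any given pair $(x,y)$ at most $1/2$ times in expectation, and never unless $x\in U$. Hence the scans cost $O(n|U|)$ in total, and a vertex $y$ receives $O(|N(y)\cap U|)$ recursive calls. Each call on $y$ spends about $|B|/(|N(y)\cap B|+1)$ queries on searching $B$.

After dividing by $|B|$, what is left is $O(n)$ terms of the form
\[
\frac{|A\cap U|}{|A\cap B|+1},\qquad\text{where $A=V$ or $A=N(y)$.}
\]
As greedy runs, the denominator of this ratio grows at a rate proportional to its numerator, and this forces its expectation down to $\tilde O(n/L)$. The total time is therefore $\tilde O(L^2+n^2/L)$, and we take $L\approx n^{2/3}$.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices, and let $N(\cdot)$ denote the neighborhood of a vertex or a set. An adjacency query takes constant time, as does drawing a random index. The query $(v,v)$ is allowed and is answered negatively. We call $\tilde s$ a $(1+\epsilon)$-approximation to $s$ if $\tilde s\le s\le(1+\epsilon)\tilde s$. We write $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

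Let $\pi:[n]\to V$ be a uniformly random permutation. For $0\le t\le n$, write $\pi_{\le t}$ for its first $t$ entries and $\E_t$ for expectation conditioned on them. The greedy algorithm goes through $\pi(1),\dots,\pi(n)$ and \emph{selects} each vertex that has no previously selected neighbor. Let $S_t$ be the set selected in the first $t$ steps, let $S=S_n=\RGMIS(G,\pi)$, and let
\[
U_t=V\setminus(S_t\cup N(S_t)).
\]
Both $S_t$ and $U_t$ are determined by $\pi_{\le t}$. The sets $S_t$ grow with $t$, the sets $U_t$ shrink, and $U_t$ contains no entry of $\pi_{\le t}$. Given $\pi_{\le t}$ with $t<n$, the next vertex $\pi(t+1)$ is uniform among the $n-t$ remaining ones, and it is selected exactly when it lies in $U_t$.

\begin{lemma}[Chernoff Bound]\label{lem:chernoff}
If $X$ is binomial with mean $\mu$ and $\delta\in[0,1]$, then $\mathbb{P}[\,|X-\mu|>\delta\mu\,]\le 2e^{-\delta^2\mu/3}$.
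\end{lemma}

\section{Estimating $|\RGMIS(G,\pi)|$}

Algorithm~\ref{alg:estimate} computes the \emph{baseline} set $B=S_L$ and estimates $|S|$ by sampling. Note that $\pi(1)\in B$, so $B$ is not empty. Membership in $S$ is decided by Algorithm~\ref{alg:oracle}, which does no caching.

\begin{algorithm}[H]
\caption{Estimate$(G,\epsilon)$}\label{alg:estimate}
$L\gets\min\{n,\lceil(n\ln n/\epsilon)^{2/3}\rceil\}$ and $K\gets 27\gamma\ln n/\epsilon^2$\;
draw $\pi$, and compute $B\gets S_L$ by running greedy for $L$ steps\;
\lIf{$L=n$}{\Return{$|B|$}}
shuffle $B$ uniformly at random, leaving $\pi$ unchanged\;
draw $r=\lceil Kn/|B|\rceil$ independent uniform vertices $v_1,\dots,v_r$\;
$X\gets\sum_{i=1}^r\Orc(v_i)$\;
\Return{$\dfrac{nX}{r(1+\epsilon/3)}$}\;
\end{algorithm}

\begin{algorithm}[H]
\caption{$\Orc(x)$}\label{alg:oracle}
\For{$s\in B$ in shuffled order}{
  \lIf{$(x,s)\in E$}{\Return{$0$}}
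}
\For{$t=L+1,\dots,\pi^{-1}(x)-1$}{
  \If{$(x,\pi(t))\in E$}{
    \lIf{$\Orc(\pi(t))=1$}{\Return{$0$}}
  }
}
\Return{$1$}\;
\end{algorithm}

\begin{lemma}\label{lem:correct}
We have $\Orc(x)=1$ if and only if $x\in S$. With probability at least $1-2n^{-\gamma}$, Algorithm~\ref{alg:estimate} returns a $(1+\epsilon)$-approximation to $|S|$.
\end{lemma}

\begin{proof}
A vertex lies outside $S$ exactly when it has a neighbor in $B$ or an earlier neighbor in $S\setminus B$. The two loops test these two conditions, so the first statement follows by induction on $\pi^{-1}(x)$.

If $L=n$, the output is exact. Otherwise, given $\pi$, the variable $X$ is binomial with mean $\mu=r|S|/n\ge K$, because $B\subseteq S$. By Lemma~\ref{lem:chernoff}, $|X/\mu-1|\le\epsilon/3$ except with probability $2e^{-\epsilon^2K/27}=2n^{-\gamma}$. In that case the output lies between $\frac{1-\epsilon/3}{1+\epsilon/3}|S|\ge\frac{|S|}{1+\epsilon}$ and $|S|$.
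\end{proof}

For the running time we need the following bound, which we prove in Section~\ref{sec:query}.

\begin{lemma}\label{lem:oracle}
Let $T$ be the total number of queries made when $\Orc(v)$ is run once for each $v\in V$, including the queries of recursive calls. Then, over the choice of $\pi$ and the shuffle,
\[
\E\left[\frac{T}{|B|+1}\right]\le\frac{2n^2H_n}{L}.
\]
\end{lemma}

\begin{lemma}\label{lem:time}
The expected running time of Algorithm~\ref{alg:estimate} is $O((n\log n/\epsilon)^{4/3})$.
\end{lemma}

\begin{proof}
It suffices to prove a bound of $O(n+L^2)$. Drawing $\pi$, tabulating $\pi^{-1}$, and computing and shuffling $B$ all fit within this time, so assume $L<n$. Every oracle call makes at least one query, so the remaining time is proportional to the number of queries.

Given $\pi$ and the shuffle, each sample costs $T/n$ queries in expectation. Since $K\ge1$ and $1\le|B|\le n$, we have $r\le 2Kn/|B|\le4Kn/(|B|+1)$. By Lemma~\ref{lem:oracle} and the choice of $L$, the expected number of queries is
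\[
\E\left[\frac{rT}{n}\right]\le\frac{8Kn^2H_n}{L}=O\left(\frac{(n\ln n/\epsilon)^2}{L}\right)=O(L^2).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} together give Theorem~\ref{thm:main}.

\begin{remark}
The theorem of \cite{MT26} bounds the time in the worst case, and allows the algorithm to choose the permutation. This version follows at the cost of one more logarithm. Make $\lceil\gamma\log_2n\rceil$ independent runs, abort each at twice the bound of Lemma~\ref{lem:time}, and report the estimate and permutation of any run that finishes. By Markov's inequality and a union bound, this fails with probability $O(n^{-\gamma}\log n)$.
\end{remark}

\section{Query Complexity of $\Orc$}\label{sec:query}

We now prove Lemma~\ref{lem:oracle}. Consider the $n$ runs counted by $T$. Let $C(x)$ be the total number of calls with argument $x$, and let $Q(x,y)$ be the number of those calls that query $(x,y)$ in their own second loop. These counts depend only on $\pi$, since the shuffle does not affect whether the first loop finds a neighbor.

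Apart from one top-level call, the calls on $x$ correspond to the second-loop queries $(z,x)$ that find an edge. Thus
\begin{equation}\label{eq:calls}
C(x)=1+\sum_{z\in N(x)}Q(z,x).
\end{equation}
For $L\le t<n$, a call on $x$ reaches position $t+1$ of its second loop exactly when $x$ comes after that position and has no neighbor in $S_t$. Thus
\begin{equation}\label{eq:queries}
Q(x,\pi(t+1))=
\begin{cases}
C(x)&\text{if $x\in U_t$ and $x\ne\pi(t+1)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

These two identities are all we need to bound $Q$. In the next claim, $y$ need not be adjacent to $x$ and need not lie in $U_t$.

\begin{claim}\label{cl:pair}
Let $L\le t\le n$ and fix $\pi_{\le t}$. For every $x\in V$ and every $y$ outside $\pi_{\le t}$,
\[
\E_t[Q(x,y)]\le\tfrac12\cdot\mathbf 1[x\in U_t].
\]
\end{claim}

\begin{proof}
We use downward induction on $t$. For $t=n$ there is no such $y$, so let $t<n$. If $x=y$ or $x\notin U_t$, then $Q(x,y)=0$ by \eqref{eq:queries}, because $y$ comes after position $t$ and the sets $U_t$ only shrink.

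Otherwise, let $D=(N(x)\cap U_t)\setminus\{y\}$. We bound $\E_{t+1}[Q(x,y)]$ for each of the $n-t$ equally likely values of $w=\pi(t+1)$.
\begin{itemize}
\item Suppose $w=y$. Then $Q(x,y)=C(x)$ by \eqref{eq:queries}. As $x$ is outside $\pi_{\le t+1}$, the induction hypothesis applies to every term $Q(z,x)$ of \eqref{eq:calls}. Since $N(x)\cap U_{t+1}\subseteq D$, we get the bound $1+|D|/2$.
\item Suppose $w$ is one of the $|D|+1$ vertices of $D\cup\{x\}$. Then $w$ is selected, so $x\notin U_{t+1}$. As $y$ is outside $\pi_{\le t+1}$, the induction hypothesis gives the bound $0$.
\item For any other $w$, the vertex $y$ is again outside $\pi_{\le t+1}$, and the induction hypothesis gives the bound $1/2$.
\end{itemize}
The first two cases cover $|D|+2$ values of $w$, and their bounds add up to $(|D|+2)/2$. Hence the average over all $w$ is at most $1/2$.
\end{proof}

Write $U=U_L$. If $y$ lies in $\pi_{\le L}$, then $Q(x,y)=0$, so for $t=L$ the bound of Claim~\ref{cl:pair} holds for all pairs. Summing it, and using \eqref{eq:calls}, we obtain
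\begin{equation}\label{eq:totals}
\sum_{x,y\in V}\E_L[Q(x,y)]\le\frac{n|U|}{2}
\qquad\text{and}\qquad
\E_L[C(y)]\le1+\frac{|N(y)\cap U|}{2}\quad\text{for all $y\in V$.}
\end{equation}

It remains to compare the quantities in \eqref{eq:totals} with the baseline set.

\begin{claim}\label{cl:ratio}
For a fixed set $A\subseteq V$, let $\rho(A)=\dfrac{|A\cap U|}{|A\cap B|+1}$. Then $\E[\rho(A)]\le nH_n/L$.
\end{claim}

\begin{proof}
Let $s_t=|A\cap S_t|$ and $u_t=|A\cap U_t|$. Step $t+1$ increases $s_t$ by one if $\pi(t+1)\in A\cap U_t$, and leaves it unchanged otherwise. Hence $\E_t[s_{t+1}-s_t]=u_t/(n-t)\ge u_t/n$. The ratio $u_t/(s_t+1)$ never increases, and it equals $\rho(A)$ at $t=L$. Therefore
\[
L\cdot\E[\rho(A)]\le\sum_{t=0}^{L-1}\E\left[\frac{u_t}{s_t+1}\right]
\le n\cdot\E\left[\sum_{t=0}^{L-1}\frac{s_{t+1}-s_t}{s_t+1}\right]
=n\cdot\E[H_{s_L}]\le nH_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
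Fix $\pi$, and hence all the counts $C$ and $Q$. Suppose $y$ has $a$ neighbors in $B$. Each of the other $|B|-a$ vertices of $B$ is shuffled ahead of all these neighbors with probability $1/(a+1)$. So the expected number of queries in the first loop of a call on $y$ is at most $1+\frac{|B|-a}{a+1}=\frac{|B|+1}{a+1}$. Adding the second loops,
\[
\E[T\mid\pi]\le\sum_{y\in V}C(y)\cdot\frac{|B|+1}{|N(y)\cap B|+1}+\sum_{x,y\in V}Q(x,y).
\]
The set $B$ is determined by $\pi_{\le L}$, so \eqref{eq:totals} gives
\[
\E_L\left[\frac{T}{|B|+1}\right]\le n+\frac12\sum_{y\in V}\rho(N(y))+\frac n2\,\rho(V).
\]
By Claim~\ref{cl:ratio}, the expectation of the right-hand side is at most $n+n^2H_n/L\le2n^2H_n/L$.
\end{proof}

\end{document}
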